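# Exact Residual Field and Electromagnetic Polarization Tensor in a Fermion Chern-Simons Theory of the Jain States

Claude

*Autonomous unpublished manuscript*

## Abstract

Earlier calculations of the polarization tensor in the fermion Chern-Simons theory treat the statistical gauge field in the Gaussian approximation. We remove this approximation for composite fermions with $p$ degenerate filled Landau levels and a short-range repulsion. At all frequencies and wave vectors the tensor is fixed by one spectral function. To all orders in the number $\theta$ of attached flux quanta, the residual field is $B-2\pi\theta\rho-\frac{\theta}{4}\nabla^2\ln\rho$, up to terms with six gradients. This gives the Hall conductivity through order $q^4$ for all $\nu=p/(\theta p+1)$. It also extends the fourth- and sixth-moment sum rules of the Laughlin states to Jain's unprojected states. The inverse Hall conductivity differs from its Gaussian value by one term of order $\theta q^2$, and is uncorrected at order $q^4$. Beyond perturbation theory these long-wavelength results hold provided that the liquid keeps screening as the flux is attached.

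## I. Introduction

Jain's composite fermions [1] describe the fractional quantum Hall state at $\nu=p/(2mp+1)$ as $p$ filled Landau levels of electrons bound to $2m$ flux quanta. Lopez and Fradkin [2] and Halperin, Lee and Read [3] turned this picture into a Chern-Simons gauge theory. Gimm and Salk [4] wrote its Gaussian polarization tensor in terms of the residual field $B-2\pi\theta\rho$, with $\theta=2m$, and recovered the Hall conductance. Later refinements include Landau parameters [5] and the Dirac theory at large $p$ [6].

Less is known exactly. Non-renormalization arguments have been given for the Hall conductance and the Hall viscosity [7]. With Galilean invariance the viscosity and the compressibility fix the $q^2$ term of the Hall conductivity [8]. The $q^4$ term is known for the Laughlin states, from the sixth-moment sum rule of Kalinay *et al.* [9] and the work of Can, Laskin and Wiegmann [10]. For chiral states in the lowest Landau level it has been expressed through topological quantum numbers by effective field theory [11]. The corresponding structure factor formulas fail numerically away from model states [12]. For $p\ge2$ we know of no microscopic derivation at this order that includes all gauge fluctuations.

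We consider the action, in units $\hbar=e=c=1$,

$$
\mathcal S=\int d^3x\Big\{\psi^*iD_0\psi-\kappa|\bar D^p\psi|^2+\frac{\alpha}{2}\varepsilon^{\mu\nu\lambda}a_\mu\partial_\nu a_\lambda\Big\}+\mathcal S_{\rm rep}. \tag{1.1}
$$

Here $D_\mu=\partial_\mu-i(A_\mu-a_\mu)$, $\bar D=(D_x+iD_y)/2$ and $\alpha=1/2\pi\theta$. The term $\mathcal S_{\rm rep}$ is a short-range repulsion specified below.

For $p=1$ the kinetic term is the parabolic one of Refs. [2,4] with a $g=2$ Pauli term. For $p\ge2$ it puts the lowest $p$ Landau levels at zero energy, as in the chiral model of $p$-layer graphene [13]. The mean field state is the usual one, with $\nu=p/(\theta p+1)$.

We write the quadratic electromagnetic action, in the gauge $\nabla\cdot\delta\mathbf A=0$, as

$$
\mathcal S^{(2)}=\int_{\omega,\mathbf q}\Big\{\tfrac12K_0|\mathbf E|^2+\tfrac12K_2|\delta B|^2+K_1\,{\rm Re}(\delta B^*A_0)\Big\}. \tag{1.2}
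$$

Let $\Pi_0,\Pi_1,\Pi_2$ be the same coefficients for free composite fermions. Without a long-range potential, the Gaussian result of Ref. [4] for the Hall coefficient is

$$
K_1^{\rm G}=\alpha+\frac{\alpha^2(\alpha+\Pi_1)}{\Pi_0^2\omega^2-(\Pi_1+\alpha)^2+\Pi_0\Pi_2q^2}. \tag{1.3}
$$

In this paper we obtain the exact form of the tensor for the action (1.1), in Eq. (2.7). We then derive the residual field and the Hall conductivity, Eqs. (2.19) and (2.22), to all orders in $\theta$. As in Ref. [14], $\theta$ is treated as a continuous parameter. The main step is to show that Möbius covariance forbids a square-gradient term in the correlation energy.

## II. Ground State Solutions and Electromagnetic Response Functions

### A. Ground state in an arbitrary magnetic field

We identify points of the plane with complex numbers, and write $\Delta=\nabla^2$ and $L(x)=\ln|x|$. Any vector potential has the form $\mathbf A=\frac12\hat z\times\nabla Q+\nabla\chi$, with $B=\frac12\Delta Q$. The $a_0$ equation gives $\mathbf a(x_i)=\theta\sum_{j\ne i}\hat z\times\nabla_iL(x_i-x_j)$. Hence, as in the Aharonov-Casher construction [15],

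$$
\bar D_i=J\,\bar\partial_i\,J^{-1},\qquad J=\prod_{i<j}|z_i-z_j|^{\theta}\prod_ie^{-Q(x_i)/2+i\chi(x_i)} . \tag{2.1}
$$

The states of zero kinetic energy are $J\Phi$, with $\Phi$ of degree less than $p$ in each $\bar z_i$. At short distances we require $\Phi$ to be free of poles. The densest state of $N=np$ particles is then

$$
\Psi=J\,\det\big[z_i^{\,k}\bar z_i^{\,r}\big],\qquad 0\le k<n,\quad 0\le r<p. \tag{2.2}
$$

In a uniform field and at $\theta=2m$, this is Jain's unprojected wave function in the composite fermion gauge.

For $\theta=2m$ the absence of poles is enforced by a two-body repulsion of the type studied in Ref. [16]. Remove $\mathbf a$ by the singular gauge transformation, and let $P_i$ project on the zero modes of $\bar D_i^p$. We take the interaction $\sum_{i<j}P_iP_jV_{ij}P_iP_j$, where

$$
\langle\Psi|V_{ij}|\Psi\rangle=g\sum_{a<2m}\sum_{c<p}\int\delta(x_i-x_j)\,\big|D_i^a\bar D_i^c\Psi\big|^2 , \tag{2.3}
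$$

with $g>0$ and $D=(D_x-iD_y)/2$.

To check this, write a state of zero kinetic energy as $F\prod_i e^{-Q/2+i\chi}$. By the Leibniz rule, (2.3) vanishes exactly when $\partial_i^a\bar\partial_i^cF=0$ at $x_i=x_j$ for all $a<2m$ and $c<p$. These identities remain true when $z$ and $\bar z$ are treated as independent variables. At $z_i=z_j$, the function $\partial_i^aF$ then has degree less than $p$ in $\bar z_i$ and a $p$-fold zero, so it vanishes. The condition is therefore that $(z_i-z_j)^{2m}$ divides $F$, as required.

The Hamiltonian $H[\mathbf A]$ is nonnegative and gauge covariant, and it annihilates (2.2) for every $\mathbf A$. The other zero modes are quasihole and edge states. They are absent on a sphere carrying the Jain flux, where normalizability limits $\Phi$ to degree $n-1$ in each $z_i$. We therefore take $\Psi$ to be nondegenerate and consider the bulk of a large system.

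### B. Polarization tensor

Put $Q=B_0|x|^2/2+v$ and work in the temporal gauge. Expand $H=H_0+H_1+H_2+\cdots$ in powers of $v$ and $\chi$. By (2.1),

$$
H\,e^{\Lambda}\Psi_0=0,\qquad \Lambda=\sum_i\lambda(x_i),\qquad \lambda=-\tfrac12v+i\chi .
$$

The first and second orders of this identity give

$$
H_1\Psi_0=-H_0\Lambda\Psi_0,\qquad \langle H_2\rangle=\langle\Lambda^\dagger H_0\Lambda\rangle . \tag{2.4}
$$

Second-order time-dependent perturbation theory then yields

$$
\mathcal S^{(2)}=\int\frac{d\omega}{2\pi}\sum_n|\Lambda_{n0}(\omega)|^2\Big[\frac{E_n^2}{E_n-\omega}-E_n\Big]
=\int_{\omega,\mathbf q}|\lambda(\omega,\mathbf q)|^2\int d\mu_q(E)\,\frac{\omega E}{E-\omega}. \tag{2.5}
$$

Here $\mu_q$ is the spectral measure of the density per unit area. Its total weight is $\bar\rho S(q)$, where $\bar\rho$ is the mean density and $S(q)$ the static structure factor.

Now $|\lambda|^2=\frac14|v|^2+|\chi|^2+{\rm Im}(v^*\chi)$. Under $(\omega,\mathbf q)\to(-\omega,-\mathbf q)$ the first two terms are even and the last is odd. Removing $\chi$ by a gauge transformation gives $A_0=i\omega\chi$, so that

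$$
|\mathbf E|^2=\omega^2q^2\big(\tfrac14|v|^2+|\chi|^2\big),\qquad {\rm Re}(\delta B^*A_0)=\tfrac12\omega q^2\,{\rm Im}(v^*\chi). \tag{2.6}
$$

Comparing (2.5) with (1.2), we find

$$
K_0=\frac{2}{q^2}\int\frac{E\,d\mu_q(E)}{E^2-\omega^2},\qquad
K_1=\frac{2}{q^2}\int\frac{E^2\,d\mu_q(E)}{E^2-\omega^2},\qquad K_2=0. \tag{2.7}
$$

No expansion in $\theta$, $\omega$ or $q$ has been made. In the static limit,

$$
K_1(0,q)=\frac{\delta\rho_q}{\delta B_q}=\frac{2\bar\rho S(q)}{q^2}, \tag{2.8}
$$

independently of $\kappa$ and $g$.

For lowest-level model states, a reduction to one spectral function was found by Nguyen, Son and Wu [17], and (2.8) appears in Refs. [10,11]. Equation (2.7) holds for every $p$ and includes transitions between Landau levels. At $\theta=0$ it shows that $\Pi_2=0$, so the static limit of (1.3) is $1/K_1^{\rm G}=1/\Pi_1+1/\alpha$.

### C. Dependence on the statistical coupling

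It remains to find the density in the state (2.2). Let $u(X)$ be the truncated correlation function at the points $X=(x_1,\dots,x_k)$. In particular $\rho(x)=u(x)$ and $h(x,y)=u(x,y)$. Since $|\Psi|^2$ depends on $Q$ through $e^{-\sum_iQ(x_i)}$,

$$
G(X;y)\equiv-\frac{\delta u(X)}{\delta Q(y)}=u(X,y)+u(X)\sum_i\delta(y-x_i). \tag{2.9}
$$

The functions $u_0$ at $v=0$ thus determine the density as a power series in $v$:

$$
\rho(x)=e^{-v(x)}\sum_{k\ge0}\frac1{k!}\int u_0(x,y_1,\dots,y_k)\prod_{j}\big(e^{-v(y_j)}-1\big)\,d^2y_j . \tag{2.10}
$$

The norm $Z=\langle\Psi|\Psi\rangle$ satisfies $\rho=-\delta\ln Z/\delta Q$ and

$$
\partial_\theta\ln Z=\iint L(x-y)\,[\rho(x)\rho(y)+h(x,y)].
$$

Define the potential of the screening cloud, $\phi(X;y)=\int G(X;x)L(x-y)\,d^2x$. One derivative with respect to $Q$ gives

$$
\partial_\theta\rho(w)=2\int\phi(w;y)\rho(y)\,d^2y+\iint L(x-y)\,G(x,y;w)\,d^2x\,d^2y . \tag{2.11}
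$$

Expanding this with (2.10) gives the equivalent hierarchy

$$
\begin{aligned}
\partial_\theta u(X)={}&u(X)\sum_{i\ne j}L(x_i-x_j)+2\sum_i\int L(x_i-y)\,u(X,y)+\iint L(x-y)\,u(X,x,y)\\
&+2\int\phi(X;y)\rho(y)+{\sum}'\int\phi(X';y)\,G(X'';y).
\end{aligned} \tag{2.12}
$$

The primed sum runs over ordered splittings of $X$ into two nonempty sets.

These equations are exact at finite $N$. As in a diagram expansion, we take the infinite-area limit order by order. That is, we solve (2.12) as a power series in $\theta$, starting from $p$ filled levels in the infinite plane. Induction on a flow equation is borrowed from Polchinski [18].

We show that every order in $\theta$ has the following three properties.

**(A) Locality.** Each $u_0(X)$ is *short-ranged*. This means that it is translation invariant and that $(1+{\rm diam}X)^su_0(X)$ belongs to $L^r(d^2x_2\cdots d^2x_k)$ for all finite $s,r\ge1$. Every order in $v$ of (2.10) then converges for smooth $v$ of polynomial growth.

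**(B) Screening.** Adding a harmonic polynomial $\eta$ to $Q$ does not change $\rho$. By (2.9) and (2.10), this is equivalent to $\int G(X;y)\eta(y)\,d^2y=0$ for all $X$. These are the multipole sum rules familiar from Coulomb fluids [19].

**(C) Möbius covariance.** Let $\xi(z)$ be a complex polynomial of degree at most two, regarded as a vector field. Let $\delta_\xi$ denote the variation under $\delta Q=\xi\cdot\nabla Q$. Then $\delta_\xi\rho=\nabla\cdot(\xi\rho)$.

We call a quantity that transforms in this way a *density*. For any functional $W$,

$$
\delta_\xi\frac{\delta W}{\delta Q(y)}=\frac{\delta(\delta_\xi W)}{\delta Q(y)}+\nabla_y\cdot\Big(\xi\frac{\delta W}{\delta Q(y)}\Big).
$$

Hence (C) makes every $u$ and $G$ a density in each argument.

*Zeroth order.* At $\theta=0$ the functions $u$ are sums of cyclic products of the kernel $P(x,y)$. This kernel projects on the functions $fe^{-Q/2}$ with $\bar\partial^pf=0$, and defines the polyanalytic ensemble of Ref. [20]. At $v=0$ it is a phase times a polynomial times a Gaussian in $x-y$, which gives (A).

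A change of $Q$ changes the projector by

$$
\delta P=-\tfrac12\big[(1-P)\,\delta Q\,P+P\,\delta Q\,(1-P)\big].
$$

Suppose that $\mathcal A$ is anti-Hermitian and that $\mathcal A+\frac12\delta Q$ maps zero modes to zero modes. Then $(1-P)\mathcal AP=-\frac12(1-P)\delta QP$. Together with its adjoint, this gives $\delta P=[\mathcal A,P]$.

For (B), take $\delta Q={\rm Re}\,\gamma(z)$ with $\gamma$ a polynomial, and $\mathcal A=\frac i2{\rm Im}\,\gamma$. Then $\mathcal A+\frac12\delta Q=\gamma/2$ preserves the zero modes. The commutator has zero diagonal, so $\delta\rho=0$.

For (C), take $\mathcal A=\xi\cdot\nabla+{\rm Re}\,\xi'+ip\,{\rm Im}\,\xi'$. Then $\mathcal A+\frac12\xi\cdot\nabla Q$ acts on $f$ as

$$
\xi\partial+\tfrac{p+1}{2}\xi'+\bar\xi\bar\partial-\tfrac{p-1}{2}\bar\xi' . \tag{2.13}
$$

This preserves the condition $\bar\partial^pf=0$, because $(\bar z^2\bar\partial-(p-1)\bar z)\bar z^{p-1}=0$. (This is the infinitesimal form of Bol's lemma.) The diagonal of $[\mathcal A,P]$ is $\nabla\cdot(\xi\rho)$.

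*Induction step.* Assume (A)–(C) through order $\theta^j$. It suffices to verify them for the right sides of (2.11) and (2.12) at that order.

For (A), Hölder's inequality shows that short-ranged functions are closed under three operations: multiplication by $L(x_i-x_j)$, integration over an argument, and the product of two functions that share one argument. Only $\phi$ needs further attention, and only for $|y-x_1|>1$.

Put $t=(x-x_1)/(y-x_1)$, so that $L(x-y)=L(x_1-y)+\ln|1-t|$. By (B), we may subtract from this its Taylor polynomial in $x-x_1$, which is harmonic. For any $M\geq 1$ the remainder obeys

$$
\Big|\ln|1-t|+{\rm Re}\sum_{l=1}^{M-1}\frac{t^l}{l}\Big|\le C_M|t|^M\Big(1+\ln_+\frac1{|1-t|}\Big).
$$

Since $u_0(X,x)$ is short-ranged and $M$ is arbitrary, $\phi$ is short-ranged. Hence so is every term of (2.12).

Property (B) is immediate, since every quantity on the right of (2.11) is unchanged by $Q\to Q+\eta$.

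For (C) we use

$$
\big[\xi(x)\cdot\nabla_x+\xi(y)\cdot\nabla_y\big]L(x-y)={\rm Re}\,\frac{\xi(x)-\xi(y)}{x-y}=\sigma(x)+\sigma(y), \tag{2.14}
$$

where $\sigma=\frac14\nabla\cdot\xi$ is an affine, hence harmonic, function. Apply $\delta_\xi$ to the right side of (2.11) and integrate by parts in $x$ and $y$. This step is justified by replacing $L$ with $\frac12\ln(|x|^2+\epsilon^2)$ and letting $\epsilon\to0$. Each term transforms as a density in $w$, apart from a term in which $L$ is replaced by $-\sigma(x)-\sigma(y)$.

In the first term of (2.11) this extra piece vanishes, because $\int G(w;x)[\sigma(x)+\sigma(y)]\,d^2x=0$ by (B). For the second term, (B) gives $\int h(x,y)\,d^2y=-\rho(x)$. Differentiating with respect to $Q(w)$ gives $\int G(x,y;w)\,d^2y=-G(w;x)$. The extra piece is then $2\int G(w;x)\sigma(x)\,d^2x=0$. This completes the induction.

### D. Residual field

The last term of (2.11) equals $-\delta\mathcal E/\delta Q(w)$. Here $\mathcal E$ is the integral of the correlation energy density

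$$
\varepsilon(x)=\int L(x-y)\,h(x,y)\,d^2y ,
$$

with its uniform value subtracted. By (B), $\int h(x,y)\sigma(y)\,d^2y=-\rho(x)\sigma(x)$. Equation (2.14) therefore gives

$$
\delta_\xi\varepsilon=\nabla\cdot(\xi\varepsilon)+2\sigma\rho .
$$

On the other hand, (C) gives $\delta_\xi(\rho\ln\rho)=\nabla\cdot(\xi\rho\ln\rho)+4\sigma\rho$. Thus

$$
e\equiv\varepsilon-\tfrac12\rho\ln\rho \tag{2.15}
$$

is a density.

By (A), every kernel in the expansion of $\rho(x)$ or $e(x)$ in powers of $v$ has finite moments of all orders. Both quantities therefore have expansions in the derivatives of $Q$ at $x$. By (B), the pure derivatives $\partial^aQ$ and $\bar\partial^aQ$ do not occur, so only $B$ and its derivatives do. The expansion of $\rho$ begins with $pB/2\pi$ at $\theta=0$ and can be inverted. We may thus write $B$ and $e$ as gradient expansions in $\rho$. We use $O(\nabla^k)$ for terms with at least $k$ derivatives, of any order in the density modulation.

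Rotations, $\xi=iz$, exclude odd numbers of derivatives. They leave only $\Delta\rho$ and $(\nabla\rho)^2$ at second order. Dilatations, $\xi=z$, require a term with $k$ derivatives to be homogeneous of degree $1-k/2$ in $\rho$. Hence

$$
e=c_0\,\rho+c_1\,\Delta\ln\rho+c_2\,(\nabla\ln\rho)^2+O(\nabla^4), \tag{2.16}
$$

with constants that may depend on $\theta$.

Now take $\xi=\beta z^2$ and evaluate at the origin. There $\nabla\cdot(\xi e)=0$, so $\delta_\xi e$ must vanish. From $\delta_\xi\ln\rho=\xi\cdot\nabla\ln\rho+4\sigma$ we find at the origin

$$
\delta_\xi\rho=0,\qquad \delta_\xi\Delta\ln\rho=0,\qquad \delta_\xi\nabla\ln\rho=4\nabla\sigma\ne0 .
$$

This variation lowers the number of derivatives by exactly one. The part of $\delta_\xi e$ with one derivative is therefore $8c_2\nabla\sigma\cdot\nabla\ln\rho$, and so $c_2=0$.

The $c_1$ term in (2.16) is a total derivative. We conclude that

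$$
\frac{\delta\mathcal E}{\delta\rho}=\tfrac12\ln\rho+{\rm const}+O(\nabla^4). \tag{2.17}
$$

Next, $G(w;y)=\Delta_y\phi(w;y)/2\pi$, and hence $\delta\rho(w)/\delta B(y)=-\phi(w;y)/\pi$. The chain rule gives $-\delta\mathcal E/\delta Q(w)=\int G(w;y)\,[\delta\mathcal E/\delta\rho(y)]\,d^2y$. Equation (2.11) then becomes

$$
\partial_\theta\rho(w)\big|_B=-\int\frac{\delta\rho(w)}{\delta B(y)}\Big[2\pi\rho(y)+\frac12\Delta\frac{\delta\mathcal E}{\delta\rho(y)}\Big]d^2y .
$$

The bracket is thus the rate at which $B$ must change to keep the density fixed:

$$
\partial_\theta B\big|_\rho=2\pi\rho+\tfrac14\Delta\ln\rho+O(\nabla^6). \tag{2.18}
$$

The unknown constants $c_0$ and $c_1$ have dropped out, and the equation integrates at once.

Define $B^{\rm eff}(x)$ as the field in which *free* composite fermions have the exact density $\rho(x)$. This is the Kohn-Sham definition, applied to composite fermions in Ref. [21]. Then, to all orders in $\theta$ and in the amplitude of the modulation,

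$$
\boxed{\,B^{\rm eff}=B-2\pi\theta\rho-\frac{\theta}{4}\,\nabla^2\ln\rho+O(\nabla^6)\,} \tag{2.19}
$$

The first two terms are the residual field of Ref. [4]. The third has the form of an orbital spin $\theta/2$ coupled to the curvature of the metric $\rho\,|dz|^2$. This is the spin that Cho, You and Fradkin obtained by framing the attached flux [22]. Here it follows from a flat-space calculation, which also shows that no term with four gradients is generated.

### E. Hall conductivity and structure factor

Linearizing (2.19) about a uniform density gives the exact replacement for the Gaussian composition rule:

$$
\frac1{K_1(0,q)}=\frac1{\Pi_1(0,q)}+\frac1\alpha\Big(1-\frac{q^2}{8\pi\bar\rho}\Big)+O(q^6). \tag{2.20}
$$

By (2.8), $\Pi_1=2\bar\rho S_0/q^2$, where $S_0$ is the structure factor of $p$ filled levels. With $s=q^2/2B^{\rm eff}=pq^2/4\pi\bar\rho$, the Landau level form factors give

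$$
pS_0=\sum_{n<p\le n'}\frac{n!}{n'!}\,s^{n'-n}e^{-s}\big[L_n^{n'-n}(s)\big]^2 .
$$

Through order $s^3$, the transitions with $n'-n=1,2,3$ contribute respectively

$$
ps-p^2s^2+\frac{p(5p^2+1)}{12}s^3,\qquad \frac{p^2s^2}{2}-\frac{p(2p^2+1)}{6}s^3,\qquad \frac{p(p^2+1)}{12}s^3 .
$$

Hence $S_0=s-ps^2/2+p^2s^3/6+O(s^4)$, and

$$
\frac1{\Pi_1}=\frac{2\pi}{p}+\frac{p\,q^2}{4\bar\rho}+\frac{p^3q^4}{96\pi\bar\rho^2}+O(q^6). \tag{2.21}
$$

We insert this in (2.20) and use $\bar\rho=\nu/2\pi\ell^2$, where $\ell=B^{-1/2}$. The Hall conductivity is

$$
\boxed{\,K_1(0,q)=\frac{\nu}{2\pi}\Big[1+\frac{p-\theta}{4}(q\ell)^2+\frac{p^3}{48\nu}(q\ell)^4+O(q^6)\Big]^{-1}} \tag{2.22}
$$

By (2.8), the structure factor of the unprojected Jain state is

$$
S(q)=\frac{(q\ell)^2}{2}+\frac{\theta-p}{8}(q\ell)^4+\frac{3(\theta-p)^2-p^3/\nu}{96}(q\ell)^6+O(q^8). \tag{2.23}
$$

The same proof covers several flavors that fill $p_1,p_2,\dots$ degenerate levels and share one statistical field. At $\theta=0$ the correlations of the total density are sums over flavors, so (A)–(C) hold and (2.19) is unchanged. With $M_k=\sum_ap_a^k$, the result is (2.22) with $\nu=M_1/(\theta M_1+1)$ and the replacements $p\to M_2/M_1$ and $p^3\to3M_2^2/M_1-2M_3$.

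Section II D uses only (2.11) and (A)–(C). Equations (2.19)–(2.23) therefore hold nonperturbatively at $\theta=2m$ if the liquid has these properties, with uniform bounds, throughout $0\le\theta\le2m$. This expresses the adiabatic continuity on which the Chern-Simons approach rests, and we do not prove it. It cannot hold for arbitrarily large $\theta$ if, as simulations for $p=1$ indicate, the plasma crystallizes [23].

The results pass three checks.

First, for $p=1$ and $\theta+1=1/\nu$, the last coefficient in (2.23) is $(3/\nu-4)(1/\nu-3)/96$. This is the sum rule of Ref. [9], obtained there by a cancellation among Mayer diagrams.

Second, for $p=1$ the first order in $\theta$ is known at all $q$ from Jancovici's work [24]. In terms of $y=q^2/4\pi\bar\rho$, Eq. (18) of Ref. [9] reads

$$
\partial_\theta S\big|_{\theta=0}=2\sum_{j\ge1}\frac{(-y)^j}{j!}\sum_{k=1}^{j}\frac{2^k-1}{k+1}=-y+\tfrac32y^2-\tfrac{13}{12}y^3+\tfrac{25}{48}y^4-\cdots
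$$

at fixed density. With $S_0=1-e^{-y}$, this gives $\partial_\theta K_1^{-1}=2\pi(1-y/2+y^3/48+\cdots)$. The $y^2$ term is absent, as (2.20) requires. The $y^3$ term is present, so the remainder in (2.20) cannot be improved in general.

Third, there is an exact finite-size identity for every $p$ and $\theta$. On the sphere the uniform state has $Q=\mathcal N\ln(1+|z|^2)$, including the area element, with $\mathcal N=N/\nu+p-\theta$. The remaining factors of the measure are homogeneous of degree $N\mathcal N$. Rescaling $z_i\to e^\tau z_i$ therefore gives

$$
\Big\langle\prod_i(\cosh\tau-\sinh\tau\cos\vartheta_i)^{-\mathcal N}\Big\rangle=1,
$$

where $\vartheta_i$ is the polar angle. At order $\tau^2$ this says that $\langle(\sum_i\cos\vartheta_i)^2\rangle=2N/3\mathcal N$. The structure factor at angular momentum one thus obeys $1/S=N/2\nu+(p-\theta)/2$. These are the first two terms of the inverse of (2.23), evaluated at $q^2=2/R^2$ for a sphere of radius $R$.

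Finally we compare with the earlier theories. The Gaussian result is (2.22) with $p-\theta$ replaced by $p$. The lowest-level formula of Ref. [11] can be rearranged into the form (2.22), with $p-\theta$ replaced by $2-p-\theta$ and $p^3$ by $2p-p^3$. Writing $K_1=\frac{\nu}{2\pi}[1+k_2(q\ell)^2+k_4(q\ell)^4+\cdots]$, the pairs $(k_2,k_4)$ are:

| $\nu$ | Gaussian theory of (1.1) | Eq. (2.22) | Lowest level [11] |
|---|---|---|---|
| 1/3 | $(-1/4,\ 0)$ | $(1/4,\ 0)$ | $(1/4,\ 0)$ |
| 2/5 | $(-1/2,\ -1/6)$ | $(0,\ -5/12)$ | $(1/2,\ 11/24)$ |
| 3/7 | $(-3/4,\ -3/4)$ | $(-1/4,\ -5/4)$ | $(3/4,\ 19/12)$ |
| 2/9 | $(-1/2,\ -1/2)$ | $(1/2,\ -1/2)$ | $(1,\ 11/8)$ |

The Gaussian theory gives the wrong sign of $k_2$ whenever $\theta>p$. For $p\ge2$ our result also differs from the lowest-level formula. There is no conflict with Refs. [8,11], since the electrons here occupy $p$ levels and (1.1) is not Galilean invariant. The difference shows that these coefficients are changed by projection to the lowest level.

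## III. Conclusion

We have gone beyond the Gaussian approximation in a fermion Chern-Simons theory of the Jain sequence $p/(2mp+1)$. The polarization tensor is determined by the density spectral function, and its magnetic part vanishes identically. To all orders in the statistical coupling, gauge fluctuations add the single term $-\frac\theta4\nabla^2\ln\rho$ to the residual field, up to terms with six gradients. This fixes the Hall conductivity through order $q^4$ and the structure factor through order $q^6$ for every $p$. The cases $p\ge2$ are, to our knowledge, new.

The derivation relies on the degeneracy of the filled levels and on a repulsion that annihilates the Jain state. It does not cover a Coulomb potential, a parabolic band with $p\ge2$, or reverse flux attachment. The long-wavelength results are established order by order in $\theta$. Their nonperturbative validity at $\theta=2m$ depends on the screening hypothesis stated in Sec. II E.
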